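\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\title{A Short Proof that Long Directed Paths\\ Need Quadratic Space in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-pass {\em graph streaming algorithm} sees each edge of an $n$-vertex graph once and must then answer from what it has kept in memory. Konrad and Trehan (ESA 2025) proved that such an algorithm needs $\Omega(n^2)$ bits to approximate \textsf{Longest Path} in directed graphs, even within a factor of $n^{1-o(1)}$. Their proof combines the cycle structure of random permutations, a counting argument, a message compression theorem, and a direct sum reduction for information cost.

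\smallskip

We prove the same theorem directly, on a small variant of their instance. The argument consists of three observations:
\begin{enumerate}
 \item A long path spells out a run of input bits that are consecutive in a random order.
 \item A memory of $s$ bits predicts only $O(s)$ input bits with constant advantage, on average.
 \item In a random order, a sparse set of bits is unlikely to contain a long run.
\end{enumerate}
The only other ingredient is the dense Ruzsa--Szemer\'edi graph that the original proof also uses, and we include its construction. The resulting bound holds even for acyclic graphs.
\end{abstract}

\section{Introduction}

In the {\em graph stream model} \cite{fkmsz05}, the edges of an $n$-vertex graph arrive one at a time, and an algorithm is charged for the memory it uses while reading them. An adjacency matrix takes $n^2$ bits, so a lower bound of $\Omega(n^2)$ says that nothing is substantially better than storing the input. Several basic problems on directed graphs are this hard for one-pass algorithms (e.g., \cite{cgmv20}).

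\subparagraph{The \textsf{Longest Path} Problem.}
Let $\lp(G)$ be the largest number of edges on a simple path in $G$. An {\em $\alpha$-approximation} to \textsf{Longest Path} is a path in $G$ with at least $\lp(G)/\alpha$ edges. For directed graphs, Bj\"orklund, Husfeldt and Khanna \cite{bhk04} proved that achieving $\alpha=n^{1-\epsilon}$ is NP-hard for every fixed $\epsilon>0$. In the streaming model, Konrad and Trehan \cite{kt25} showed that one pass and space $\tilde{O}(n^2/\alpha)$ suffice for undirected graphs. Their main theorem is that directed graphs require space $\Omega(n^2)$ even for $\alpha=n^{1-o(1)}$. Their proof, which is the only earlier one that we know of, goes through information complexity. We show that the elementary argument behind the lower bound for \textsf{Index} is enough.

\subsection{Our Results}

We give a new proof of the main theorem of Konrad and Trehan (Theorem~2 in the arXiv version of \cite{kt25}), in the following form.

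\begin{theorem}\label{thm:main}
There is a function $\alpha(n)=n^{1-O(1/\log\log n)}$ such that any one-pass insertion-only algorithm that finds an $\alpha(n)$-approximation to \textsf{Longest Path} in $n$-vertex directed graphs with probability at least $2/3$ uses $\Omega(n^2)$ bits of space. This holds even for acyclic inputs.
\end{theorem}

Nothing is lost in the parameters. As in \cite{kt25}, any Ruzsa--Szemer\'edi graph with $t$ induced matchings of size $r$ gives a one-way communication lower bound of $\Omega(rt)$ for approximation factor $O(r/\log r)$. We allow error $1/3$, where \cite{kt25} allow slightly less than $1/4$, and a run that errs may output anything, including edges that are not in the graph.

\subsection{Our Techniques}

\subparagraph{The Original Proof.}
In the instance of \cite{kt25}, Alice holds a Ruzsa--Szemer\'edi graph directed from left to right. Every right vertex comes in two copies, and a random bit decides which copy each edge enters. Bob selects one of the induced matchings and adds a random matching on its endpoints, directed from right to left.

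The analysis has four stages. First, a long path exists with constant probability, by the Golomb--Dickman estimate for the longest cycle of a random permutation. Second, a counting argument bounds the communication cost of an auxiliary problem with a single matching. Third, the compression theorem of Harsha et al.\ \cite{hjmr07} turns this into a bound on information cost. Fourth, the auxiliary problem is embedded into the full one, and a direct sum argument multiplies the bound by $t$.

\subparagraph{The New Proof.}
We keep Alice's input. Bob now links the edges of his matching into one chain, in random order, so a long path is always present. This removes the first stage.

The main change is to measure what Bob knows edge by edge, over the whole graph at once. Call an edge {\em predictable} if, given Alice's message, its bit can be guessed with probability more than $3/5$. A message of $s$ bits makes only $O(s)$ edges predictable on average. If $s$ is a small fraction of $rt$, then Bob's chain is unlikely to contain $\log r$ predictable edges in a row. To output a long path he must then bet on an unpredictable bit, and he wins this bet with probability at most $3/5<2/3$. No auxiliary problem arises, so there is nothing to compress or to embed.

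\subparagraph{Sources of the Ideas.}
The two-copy gadget, the use of induced matchings to confine paths, and the observation that a sparse set of known edges yields only logarithmic runs are all due to Konrad and Trehan. In their single-matching lemma, Bob outputs only edges that the message determines with certainty; predictable edges are a relaxation of these. Our count of predictable edges is the standard entropy proof of the lower bound for \textsf{Index} (see \cite{a96,ry20}). Counting known edges globally and then averaging over the induced matchings is familiar from the matching lower bound of Goel, Kapralov and Khanna \cite{gkk12}. Our contribution is to show that these pieces combine into a direct proof.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:lb} contains the proof, and Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{app:rs} gives the known Ruzsa--Szemer\'edi construction, which \cite{kt25} use as a black box.

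\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. The length of a path is its number of edges.

\subsection{Ruzsa--Szemer\'edi Graphs}

A matching $M$ in a graph is {\em induced} if no edge outside $M$ joins two vertices covered by $M$. An {\em $(r,t)$-RS graph} is a bipartite graph that is the edge-disjoint union of $t$ induced matchings with $r$ edges each. The following theorem is proved in Appendix~\ref{app:rs}.

\begin{theorem}[Alon, Moitra and Sudakov \cite{ams12}]\label{thm:rs}
For every large enough $N$, there is an $(r,t)$-RS graph with $N$ vertices on each side, $r=N^{1-O(1/\log\log N)}$, and $rt\ge N^2/2$.
\end{theorem}

\subsection{Streaming and Communication}

An insertion-only algorithm receives the edges in an arbitrary order and outputs a sequence of vertices after the stream ends. In a {\em one-way protocol of cost $s$}, the edges are split between Alice and Bob, who may use public and private randomness. Alice sends a message $\Pi\in\{0,1\}^s$, and Bob produces the output. A one-pass algorithm with $s$ bits of memory gives such a protocol: Alice runs it on her edges and sends the memory contents, and Bob finishes the run on his edges.

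\subsection{Entropy}

We write $H$ for Shannon entropy and use three elementary facts.
\begin{enumerate}
 \item[\textbf{P1:}] If $\Pi$ takes at most $2^s$ values, then $H(X\mid\Pi)\ge H(X)-s$.
 \item[\textbf{P2:}] $H(X_1,\dots,X_m\mid\Pi)\le\sum_i H(X_i\mid\Pi)$.
 \item[\textbf{P3:}] A bit has entropy at most $1$. If one of its values has probability more than $3/5$, its entropy is at most $\frac35\log\frac53+\frac25\log\frac52=0.9709\ldots<1-\frac1{35}$.
\end{enumerate}

\section{Insertion-only Lower Bound for Directed Graphs}\label{sec:lb}

We describe the input and its paths in Subsection~\ref{sec:dist}, and bound the message size in Subsection~\ref{sec:bound}.

\subsection{Hard Input Distribution}\label{sec:dist}

Fix an $(r,t)$-RS graph $(A,B,E)$ with induced matchings $M_1,\dots,M_t$, and let $m=|E|=rt$. The input graph $G$ is drawn from the distribution $\mathcal{D}$ in Figure~\ref{fig:dist}.

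\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Input Distribution $\mathcal{D}$:}

\smallskip
The vertices of $G$ are those of $A$, together with two copies $b^0,b^1$ of every $b\in B$.

\medskip
\textbf{Alice's Input:} Draw $X\in\{0,1\}^E$ uniformly. For each $e=\{a,b\}\in E$ with $a\in A$ and $b\in B$, Alice holds the directed edge $(a,b^{X_e})$, which we call the {\em lift} of $e$.

\medskip
\textbf{Bob's Input:} Independently of $X$, draw a uniform $J\in[t]$ and a uniform ordering $Y=(e_1,\dots,e_r)$ of $M_J$. Write $e_i=\{a_i,b_i\}$ with $a_i\in A$ and $b_i\in B$. For each $i<r$, Bob holds the directed edges $(b_i^0,a_{i+1})$ and $(b_i^1,a_{i+1})$.
\end{minipage}}
\caption{The distribution $\mathcal{D}$. Alice's part is the same as in \cite{kt25}.\label{fig:dist}}
\end{figure}

Fix also an integer $\ell\in[r]$. A {\em window} of $Y$ is a set $\{e_i,\dots,e_{i+\ell-1}\}$ of $\ell$ consecutive edges. Our first lemma says that a long path exists, and that any long path reveals the bits of a window.

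\begin{lemma}\label{lem:paths}
The graph $G$ is acyclic and $\lp(G)\ge 2r-1$. Every path in $G$ of length at least $2\ell+2$ contains the lifts of all edges of some window.
\end{lemma}

\begin{proof}
The path $a_1,b_1^{X_{e_1}},a_2,b_2^{X_{e_2}},\dots,a_r,b_r^{X_{e_r}}$ has length $2r-1$; call it the {\em chain}. Let $U$ consist of the vertices $a_i,b_i^0,b_i^1$ for $i\in[r]$. Since $M_J$ is induced, Alice's only edges inside $U$ are the lifts of $e_1,\dots,e_r$. Hence every edge inside $U$ leads from one of the sets
\[
 \{a_1\},\ \{b_1^0,b_1^1\},\ \{a_2\},\ \{b_2^0,b_2^1\},\ \dots,\ \{a_r\},\ \{b_r^0,b_r^1\}
\]
to the next. A vertex outside $U$ is a source or a sink, so it lies on no cycle and in the interior of no path. Thus $G$ is acyclic. Moreover, deleting the two end vertices of a path of length at least $2\ell+2$ leaves a path of length at least $2\ell$ inside $U$. Every second edge of that path is a lift, and these are the lifts of consecutive edges of $Y$.
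\end{proof}

\subsection{Predictable Edges and the Lower Bound}\label{sec:bound}

Consider a deterministic protocol of cost $s$, so that the message $\Pi$ is a function of $X$. For each message $\pi$ that Alice may send, define the set of {\em predictable} edges
\[
 K(\pi)=\Bigl\{e\in E \;:\; \Pr[X_e=c\mid\Pi=\pi]>\tfrac35\ \text{ for some } c\in\{0,1\}\Bigr\}.
\]
A short message leaves few edges predictable.

\begin{lemma}\label{lem:few}
$\Exp|K(\Pi)|\le 35s$.
\end{lemma}

\begin{proof}
Apply \textbf{P1}, then \textbf{P2}, and then \textbf{P3} to each bit $X_e$ conditioned on each value of $\Pi$:
\[
 m-s\;\le\;H(X\mid\Pi)\;\le\;\sum_{e\in E}H(X_e\mid\Pi)\;\le\;m-\frac{\Exp|K(\Pi)|}{35}\,.\qedhere
\]
\end{proof}

Next, a small set of edges rarely contains a window.

\begin{lemma}\label{lem:window}
For every fixed set $K\subseteq E$,
\[
 \Pr[K\text{ contains a window of }Y]\;\le\;r^{2/\ell}\cdot\frac{|K|}{m}+\frac1r\,.
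\]
\end{lemma}

\begin{proof}
The fraction $\rho=|K\cap M_J|/r$ has expectation $|K|/m$. By Markov's inequality, it exceeds $r^{-2/\ell}$ with probability at most $r^{2/\ell}|K|/m$. Now condition on a value of $J$ with $\rho\le r^{-2/\ell}$. Each window is a uniform $\ell$-subset of $M_J$, so it lies in $K$ with probability at most $\rho^\ell\le r^{-2}$. A union bound over the at most $r$ windows completes the proof.
\end{proof}

Together, the three lemmas give the communication lower bound.

\begin{theorem}\label{thm:cc}
Let $r\ge30$. If a one-way protocol of cost $s$ outputs a path of length at least $2\ell+2$ in $G\sim\mathcal{D}$ with probability at least $2/3$, then
\[
 s\;\ge\;\frac{rt}{1050\cdot r^{2/\ell}}\,.
\]
\end{theorem}

\begin{proof}
By averaging, we can fix the random bits of the protocol so that it still succeeds with probability at least $2/3$ over $\mathcal{D}$. The output is then determined by $\Pi$ and $Y$, and $Y$ is independent of the pair $(X,\Pi)$.

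Condition on values $\Pi=\pi$ and $Y=y$ such that $K(\pi)$ contains no window of $y$, and let $P$ be the resulting output. We claim that the conditional success probability is at most $3/5$. If it is positive, then by Lemma~\ref{lem:paths} the path $P$ contains an edge $(a,b^c)$ with $e=\{a,b\}\in E\setminus K(\pi)$. This edge belongs to $G$ only if $X_e=c$, and
\[
 \Pr[X_e=c\mid\Pi=\pi,\,Y=y]\;=\;\Pr[X_e=c\mid\Pi=\pi]\;\le\;\tfrac35\,,
\]
which proves the claim.

Since $Y$ is independent of $\Pi$, Lemma~\ref{lem:window} applies to $K(\pi)$ conditionally on each $\Pi=\pi$. Averaging over $\pi$ and using Lemma~\ref{lem:few}, we get
\[
 \frac23\;\le\;\frac35+\Pr[K(\Pi)\text{ contains a window of }Y]\;\le\;\frac35+r^{2/\ell}\cdot\frac{35s}{m}+\frac1r\,.
\]
As $r\ge30$, the middle term on the right is at least $1/30$, which is the stated bound.
\end{proof}

It remains to choose the parameters.

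\begin{restated}
There is a function $\alpha(n)=n^{1-O(1/\log\log n)}$ such that any one-pass insertion-only algorithm that finds an $\alpha(n)$-approximation to \textsf{Longest Path} in $n$-vertex directed graphs with probability at least $2/3$ uses $\Omega(n^2)$ bits of space. This holds even for acyclic inputs.
\end{restated}

\begin{proof}
Take the RS graph of Theorem~\ref{thm:rs} with $N=\lfloor n/3\rfloor$, and add isolated vertices so that $G$ has $n$ vertices. Fix any constant $C\ge1$, and set
\[
 \alpha(n)=\frac{Cr}{\log r}=n^{1-O(1/\log\log n)},\qquad \ell=\Bigl\lceil\frac{\log r}{4C}\Bigr\rceil .
\]
By Lemma~\ref{lem:paths}, $G$ is acyclic, and an $\alpha(n)$-approximation has length at least $(\log r)/C$. This is at least $2\ell+2$ for large $n$. Since $r^{2/\ell}\le2^{8C}$, Theorem~\ref{thm:cc} shows that the algorithm uses $\Omega(rt)=\Omega(n^2)$ bits.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

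We have derived the quadratic lower bound of Konrad and Trehan from subadditivity of entropy, Markov's inequality and a union bound, applied to a single input distribution. The argument leaves two questions untouched.

First, the approximation factor is limited by the size of the induced matchings in dense RS graphs. Is quadratic space still necessary for an approximation factor of $n/\log^{O(1)}n$?

Second, the proof depends on Alice sending her message before the chain is known. How much space does an $n^{1-o(1)}$-approximation need when two or more passes are allowed?

\appendix

\section{Dense Ruzsa--Szemer\'edi Graphs}\label{app:rs}

This appendix is included for completeness and is not new. The graph is a bipartite version of the one of Alon, Moitra and Sudakov \cite{ams12}, which builds on work of Fox and Loh \cite{fl12}. Grouping the edges by their sum and a color follows Alon and Shraibman \cite{as20}.

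\begin{proof}[Proof of Theorem~\ref{thm:rs}]
Let $q=\lfloor(\log N)^{1/5}\rfloor$ and $d=\lceil\log N/\log q\rceil$. Then $d\ge q^4$ and $N\le q^d\le qN$. All norms below are Euclidean.

\smallskip
{\em The graph.} For independent uniform $a,b\in[q]^d$, the quantity $\|a-b\|^2$ is a sum of $d$ independent terms in $[0,q^2]$. Its variance is therefore at most $dq^4/4\le d^2/4$. Let $\mu$ be its mean. Take two disjoint copies of $[q]^d$, and join $a$ in the first to $b$ in the second whenever
\[
 \mu-d\;\le\;\|a-b\|^2\;\le\;\mu+d\,.
\]
By Chebyshev's inequality, at least $3/4$ of all pairs are joined. By averaging, there are $N$-element subsets $A$ and $B$ of the two copies with at least $3N^2/4$ edges between them. We keep only these vertices.

\smallskip
{\em The matchings.} The number of $u\in\mathbb{Z}^d$ with $\|u\|^2\le2d$ is at most
\[
 \sum_{u\in\mathbb{Z}^d}2^{2d-\|u\|^2}\;\le\;4^d\Bigl(\sum_{k\in\mathbb{Z}}2^{-|k|}\Bigr)^d\;=\;12^d .
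\]
So we can greedily color $[q]^d$ with $12^d$ colors such that distinct points of the same color have squared distance more than $2d$. Label each edge $\{a,b\}$, where $a\in A$ and $b\in B$, by the vector $a+b$ and the color of $a$. The number of labels is at most
\[
 T=(2q)^d\cdot12^d\;\le\;24^d\,qN\;=\;N^{1+O(1/\log\log N)} .
\]
Suppose that distinct edges $\{a,b\}$ and $\{a',b'\}$ have the same label. Then $u=a-a'=b'-b$ is nonzero, so the edges are disjoint, and $\|u\|^2>2d$ by the coloring. Put $w=a-b'=a'-b$. Since $w+u=a-b$ and $w-u=a'-b'$, the parallelogram law gives
\[
 \|w\|^2\;=\;\frac{\|a-b\|^2+\|a'-b'\|^2}{2}-\|u\|^2\;<\;(\mu+d)-2d\;=\;\mu-d\,.
\]
Thus neither $\{a,b'\}$ nor $\{a',b\}$ is an edge, and the edges with any one label form an induced matching.

\smallskip
{\em Equal sizes.} Let $r=\lfloor N^2/(4T)\rfloor=N^{1-O(1/\log\log N)}$. Cut each of these matchings into pieces of exactly $r$ edges, and delete its fewer than $r$ leftover edges. The pieces are induced matchings of the remaining graph. At most $rT\le N^2/4$ edges are deleted, so at least $N^2/2$ remain.
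\end{proof}

\end{document}
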